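\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathbf m}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A fast, perturbation-free instability indicator\\ with a finite-time guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We build a chaos indicator from the time-lagged correlations of one scalar along one orbit
segment of $n$ samples, and prove that it works. On an analytic $d$-torus it decays as
$\exp(-cn^{1/d})$, whatever the frequencies. The power $1/d$ is optimal and is out of reach of
weighted Birkhoff averages of the same samples. Conversely, in an analytic system, the initial
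conditions which have finite-time Lyapunov number at least $\lambda$, but are classified as
regular, fill a volume at most $Ce^{-(\lambda-\eta)n}$, with $\eta$ as small as desired. This
exponent is also optimal, and no ergodicity, hyperbolicity or decay of correlations is assumed.
With two degrees of freedom, every non-constant analytic scalar can be used.
\end{abstract}

In a Hamiltonian system with few degrees of freedom (dof), tori and chaotic orbits are
interwoven, and they must be told apart from segments of finite length. Cipriani and
Di~Bari~\cite{CD} proposed to do this with correlations of the curvature along a single
geodesic, without following any perturbation vector. Their evidence for the speed and the
reliability of the method is numerical. Later perturbation-free tests come with convergence
theorems for regular orbits. On the chaotic side, however, they either assume statistical
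properties that are not known to hold in a typical mixed phase space~\cite{GM}, or leave the
question open~\cite{RB}. Here we give an indicator for which both sides are proved. The main
result, Theorem~\ref{t:main}, shows that a small value of the indicator bounds the growth of
\emph{all} perturbations over the same finite time, outside an exponentially small set of
initial conditions.

In the geometric description used in~\cite{CD}, the orbits of a two dof system are geodesics
of a Finsler metric, whose two principal sectional curvatures have half-sum $\kappa$ and
half-difference $\vartheta$. With all averages taken along the segment, the indicator defined
there reduces to
\[
R_F=\left(\frac{1-\langle\vartheta\rangle^2/\langle\vartheta^2\rangle}
{1-\langle\kappa\rangle^2/\langle\kappa^2\rangle}\right)^{1/2}.
\]
It involves equal-time correlations only, so it does not see the order in which the values of
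the curvature occur. We keep the idea of correlating a scalar along the orbit, and restore this
order by allowing time lags.

Let $M\subset\R^D$ be a compact connected real-analytic manifold without boundary, with its
induced volume, and let $T$ be an analytic diffeomorphism of $M$. The main example is the
time-$\tau$ map of a flow on an energy surface. Let $f:M\to[-1,1]$ be continuous, for instance
a rescaled curvature. An initial condition $z$ gives the \emph{record} $x_j=f(T^jz)$,
$0\le j<n$, where $n=2N-1$. Let $\nu_1\ge\dots\ge\nu_N\ge0$ be the eigenvalues of the
correlation matrix
\[
\mathcal C_{ab}=\frac1N\sum_{j=0}^{N-1}x_{j+a}\,x_{j+b},\qquad 0\le a,b<N .
\]
The indicator is the amplitude left over by the first $k$ principal components:
\begin{equation}\label{e:def}
I_{N,k}=\Big(\frac1N\sum_{i>k}\nu_i\Big)^{1/2}
=\frac1N\min_{\rank A\le k}\|H(x)-A\|_2 .
\end{equation}
Here $H(x)=(x_{a+b})_{0\le a,b<N}$ is the Hankel matrix of the record, and $\|\cdot\|_p$ is the
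$\ell^p$ norm of the singular values. The second equality is the Eckart--Young theorem, since
$\mathcal C=H^2/N$. Put $\|x\|=\|H(x)\|_2/N$, so that $\|x\|\le\max_j|x_j|$.
By~\eqref{e:def}, $I_{N,k}$ is homogeneous of degree one in $x$ and 1-Lipschitz for this norm.
Errors in the record are therefore never amplified.

We begin with regular motion. For $G(\theta)=\sum_{\mm\in\mathbb Z^d}G_\mm e^{i\mm\cdot\theta}$
write $|G|_\rho=\sum_\mm|G_\mm|e^{\rho|\mm|}$, where $|\mm|=\max_i|m_i|$. This is finite for
some $\rho>0$ exactly when $G$ is analytic.

\begin{theorem}\label{t:reg}
Suppose that $x_{l+sj}=G^{(l)}(\theta+j\omega)$ for $0\le l<s$ and $j\ge0$, as on an invariant
$d$-torus $(s=1)$ or on a chain of $s$ islands. If the $G^{(l)}$ are continuous, then
$I_{N,k}\to0$ as $k\to\infty$, uniformly in $N$. If $|G^{(l)}|_\rho\le A_0$ for all $l$, then for
every $\omega$, $\theta$, $N$ and $k\ge s$,
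\begin{equation}\label{e:reg}
I_{N,k}\le A_0\exp\Big(-\frac\rho2\big[(k/s)^{1/d}-1\big]\Big).
\end{equation}
\end{theorem}

For the converse, $f$ must not be blind to the chaotic part of the motion. A \emph{tube} of
length $n$ and radius $\eps$ is a set $\{z\in M:|T^jz-y_j|<\eps,\ 0\le j<n\}$, with arbitrary
$y_j\in\R^D$. A set has \emph{zero entropy} if, for each $\eps$, it can be covered by $e^{o(n)}$
such tubes. We call $f$ \emph{faithful} if every fibre
\[
\F(z)=\{z':f(T^jz')=f(T^jz)\ \text{for all }j\ge0\}
\]
has zero entropy. Instability is measured by
\[
\Lambda_n(z)=\max_{0\le j\le n}\|DT^j(z)\| .
\]
Thus $\log\Lambda_n$ is the Fast Lyapunov Indicator~\cite{FLG} for the most unstable choice of
the initial perturbation, and $n^{-1}\log\Lambda_n$ is a finite-time Lyapunov characteristic
number (LCN).

\begin{theorem}\label{t:main}
Let $f$ be faithful. For every $\eta\in(0,\frac12]$ there are $\Delta>0$ and $C_\eta$ such that,
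for all $N$ and all $1\le k\le\Delta N$,
\begin{equation}\label{e:int}
\int_{\{I_{N,k}\le\Delta\}}\Lambda_n\,d\!\vol\ \le\ C_\eta\,e^{\eta n}.
\end{equation}
In particular, for every $\lambda$,
\begin{equation}\label{e:vol}
\vol\{z:\ I_{N,k}(z)\le\Delta,\ \ \Lambda_n(z)\ge e^{\lambda n}\}\le C_\eta\,e^{-(\lambda-\eta)n}.
\end{equation}
If some delay map $(f,f\circ T,\dots,f\circ T^{m-1})$ is a smooth embedding, one can take
$\Delta=\eta^{C/\eta}$, with $C$ independent of $\eta$.
\end{theorem}

With two dof, faithfulness is automatic for analytic scalars. No genericity is required, which
matters because a curvature inherits all the symmetries of the system.

\begin{theorem}\label{t:obs}
Every non-constant analytic $f$ is faithful in each of the following cases.
\begin{itemize}
\item[(i)] $M$ is a surface.
\item[(ii)] $M$ is a compact component of a regular energy level of an analytic Hamiltonian on
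the cotangent bundle of a surface, and $T=\phi_\tau$ with $0<\tau\le\tau_0(f)$. Here $\phi_t$ is
the Hamiltonian flow, in Newtonian time or after any analytic change of time.
\end{itemize}
\end{theorem}

The threshold $\Delta$ is a worst-case bound. In a well mixed chaotic region the actual limit of
the indicator is as large as it can be.

\begin{theorem}\label{t:K}
Let $\mu$ be an invariant probability for which $T$ has the Kolmogorov property, for instance a
Bernoulli measure. If $1\le k=o(N)$, then for $\mu$-almost every $z$ the indicator $I_{N,k}(z)$
converges to the standard deviation of $f$ under $\mu$.
\end{theorem}

Finally, the rates cannot be improved, and they exceed those of weighted Birkhoff averages. The
latter test uses weights $a_0,\dots,a_{n-1}\ge0$ of sum one, chosen for each $n$ independently
of the orbit, and compares two consecutive windows~\cite{SM}:
$W_n=|\sum_{j<n}a_j(x_j-x_{j+n})|$.

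\begin{theorem}\label{t:opt}
Fix $d\ge1$ and $\rho>0$.
\begin{itemize}
\item[(i)] Let $J:\R^n\to[0,\infty)$ be any indicator that is homogeneous of degree one, with
$J(x)\ge\delta>0$ for at least one $x\in[-1,1]^n$. Then there are a Diophantine $\omega$ and a
real $G$ with $|G|_\rho=1$ such that, on the record $G(j\omega)$,
\[
J\ge\frac{\delta}{2\sqrt n}\exp\Big(-\frac\rho2\big[n^{1/d}+1\big]\Big).
\]
\item[(ii)] Let $M$ be a surface and let $T$ have a saddle fixed point with expansion rate
$e^{\lambda_0}$. Let $J_n$ be any indicators that vanish on constant records and are 1-Lipschitz
for the maximum norm. Then, for all $\Delta>0$ and $\lambda<\lambda_0$, there is $c>0$ such that
$\vol\{J_n\le\Delta,\ \Lambda_n\ge e^{\lambda n}\}\ge ce^{-\lambda_0n}$ for large $n$.
\item[(iii)] Let $G_\mm=e^{-2\rho|\mm|}$ and $x_j=G(\theta+j\omega)$. For any choice of the
weights, for almost every $\omega$ and all large $n$, the root mean square of $W_n$ over $\theta$
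is at least $\exp(-C(n\log n)^{1/(d+1)})$.
\end{itemize}
\end{theorem}

To see what these statements give, take the test case of~\cite{CD}, the H\'enon--Heiles
Hamiltonian~\cite{HH}
\[
\tfrac12(p_1^2+p_2^2)+\tfrac12(q_1^2+q_2^2)+q_1^2q_2-\tfrac13q_2^3 .
\]
Its critical values are $0$ and $1/6$. For $0<E<1/6$, and in particular at $E=0.125$, the
bounded component of the energy level falls under Theorem~\ref{t:obs}(ii). After rescaling, $f$
may be a coordinate, the kinetic energy, or any curvature that is analytic and non-constant on
this component. Fix a small $\tau$ and a resolution $\eta$, and take $k=\lfloor\Delta N\rfloor$.
\begin{itemize}
\item On every analytic quasi-periodic torus, however close to resonance,
$I_{N,k}\le Ce^{-c\sqrt n}$. For the analytic circles and island chains of a surface map the
bound is $Ce^{-cn}$.
\item The initial conditions for which some perturbation grows by a factor $e^{2\eta n}$ while
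$I_{N,k}\le\Delta$ have volume at most $C_\eta e^{-\eta n}$. Sticky orbits are included, because
nothing is assumed about the statistics of the motion.
\item One can avoid choosing $\eta$ by letting $k\to\infty$ with $k=o(N)$, say
$k=\lceil N/\log N\rceil$. Then $I_{N,k}\to0$ on every quasi-periodic orbit, whereas
$\liminf I_{N,k}>0$ on almost every orbit with a positive LCN. This follows from~\eqref{e:vol}
and the Borel--Cantelli lemma, applied with $\lambda=2\eta$ for all rational $\eta$.
\item Constant records have rank at most one, so the normalized indicator
$I_{N,k}/\min_{c\in\R}\|x-c\|$ lies in $[0,1]$. With $k$ as in the previous item, it tends to $1$
almost everywhere on each weakly mixing chaotic component of positive Liouville measure, since
such components are Bernoulli~\cite{Pesin}.
\end{itemize}

We now prove the five statements in order. The letter $C$ denotes constants that may change from
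line to line, but do not depend on $n$, $k$, $\eps$ or $\eta$.

\begin{proof}[Proof of Theorem~\ref{t:reg}]
The contribution $u$ of one Fourier mode to the record satisfies
$u_{j+s}=e^{i\mm\cdot\omega}u_j$, so $\rank H(u)\le s$. Let $R$ be the largest integer with
$(2R+1)^d\le k/s$. The modes $|\mm|\le R$ together give a real matrix of rank at most $k$. The
others contribute at most $A_0e^{-\rho(R+1)}$ to each $x_j$. Since $2R+3>(k/s)^{1/d}$, this
gives~\eqref{e:reg}. Continuous $G^{(l)}$ are uniform limits of trigonometric polynomials, which
gives the first assertion.
\end{proof}

Theorem~\ref{t:main} rests on three facts. There are few essentially different records with a
small indicator, each record corresponds to few tubes, and a single tube carries little
stretching.

For a real $N\times N$ matrix $A$, define $\mathcal SA\in\R^n$ by
$(\mathcal SA)_j=N^{-1}\sum_{a+b=j}A_{ab}$. With $|\cdot|$ the Euclidean norm and
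$w_j=\min(j+1,n-j)/N$, we have
\begin{equation}\label{e:S}
|\mathcal SA|\le\frac{\|A\|_2}{\sqrt N},\qquad
\mathcal SA\cdot x=\frac{\tr(A^{\sf T}H(x))}N,\qquad
(\mathcal SH(x))_j=w_jx_j .
\end{equation}
The inequality is Cauchy--Schwarz on each antidiagonal. Let
$V_k=\{\mathcal SA:\rank A\le k,\ \|A\|_2\le N\}$. This set lies in the ball of radius $\sqrt N$.

\begin{lemma}\label{l:net}
For every $u>0$, the set $V_k$ contains a $u\sqrt N$-net of at most $\exp(c_0\sqrt{kN}/u^2)$
points, where $c_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $g\in\R^n$ be a standard Gaussian vector. In
\[
\E\|H(g)\|_4^4=\sum_{a,b,c,d}\E\,g_{a+b}\,g_{b+c}\,g_{c+d}\,g_{d+a}
\]
the three Wick pairings require, respectively, $a=c$, $b=d$, and both equalities. The sum is
therefore $2N^3+N^2\le3N^3$. A matrix of rank at most $k$ has
$\|A\|_{4/3}\le k^{1/4}\|A\|_2$. By~\eqref{e:S} and H\"older's inequality for matrices,
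\[
\E\sup_{v\in V_k}v\cdot g\le k^{1/4}\,\E\|H(g)\|_4\le(3kN^3)^{1/4}.
\]
Sudakov's inequality~\cite{LT} states that a $\delta$-separated subset of $V\subset\R^n$ has
cardinality $\mathcal N$ with $\delta\sqrt{\log\mathcal N}\le C\,\E\sup_{v\in V}v\cdot g$, for an
absolute $C$. Apply it to a maximal $u\sqrt N$-separated subset of $V_k$.
\end{proof}

Let $K=K(\eps)$, with $K\le C\eps^{-D}$ for $\eps\le1$, be the number of open $\eps$-balls needed
to cover $M$. Then $M$ is covered by $K^P$ tubes of length $P$. Tubes can be concatenated, so
covering numbers over consecutive time intervals multiply. The next lemma follows a compactness
argument of Bowen~\cite{Bowen}.

\begin{lemma}\label{l:lift}
Let $f$ be faithful and $\eps,\gamma>0$. There are $P\in\mathbb N$ and $r>0$ such that every set
\[
Y=\{z:|f(T^jz)-y_j|\le r,\ 0\le j<P\},\qquad y\in\R^P,
\]
is covered by at most $e^{\gamma P}$ tubes of length $P$ and radius $\eps$.
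\end{lemma}

\begin{proof}
Write $d_m(z,z')=\max_{j<m}|f(T^jz)-f(T^jz')|$. For each $z$, cover $\F(z)$ by at most
$e^{\gamma P_z/2}$ tubes of some length $P_z\ge1$, and call their union $U_z$. This set is open.
The compact sets $\{d_m(z,\cdot)\le3/m\}$ decrease to $\F(z)$, so one of them, with $m=m_z$, lies
in $U_z$. Choose finitely many $z_i$ such that the open sets
$O_i=\{d_{m_{z_i}}(z_i,\cdot)<1/m_{z_i}\}$ cover $M$. Let $m$ be the largest of all the $m_{z_i}$
and $P_{z_i}$. Put $r=1/m$, and take $P\ge m$ with $K^m\le e^{\gamma P/2}$.

Fix $z^*\in Y$. If $t\le P-m$ and $T^tz^*\in O_i$, the triangle inequality gives
$T^tY\subset U_{z_i}$. Start from $t=0$, use the tubes forming $U_{z_i}$, advance $t$ by $P_{z_i}$,
and repeat as long as $t\le P-m$. Fewer than $m$ steps remain at the end. Hence at most
$e^{\gamma P/2}K^m$ tubes cover $Y$.
\end{proof}

The third ingredient is Yomdin's local volume estimate for analytic maps~\cite{Yomdin}, in the
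integrated form used by Kozlovski~\cite{Koz}. Only curves are needed, and we include the proof
for this case. Put $\psi(\eps)=\log\log(1/\eps)/\log(1/\eps)$.

\begin{lemma}\label{l:Y}
For all sufficiently small $\eps$ and every tube $B$ of length $n$ and radius $\eps$,
\[
\int_B\Lambda_n\,d\!\vol\le C\eps^{-2}e^{Cn\psi(\eps)} .
\]
\end{lemma}

\begin{proof}
Compose $T$ with the nearest-point projection onto $M$ and complexify. There are $a>0$ and
$L\ge2$ such that $T$ is holomorphic and $L$-Lipschitz on every complex ball of radius $a$ centred
on $M$. Let $p$ be the largest integer with $L^p\eps<a$, and let $q=\lceil p\log_2L\rceil$. Both
are of order $\log(1/\eps)$.

Call a curve $g:[-1,1]\to M$ \emph{small} if it extends holomorphically to $|t|\le2$, with
$|g(t)-g(0)|\le\eps$ there. A curve on another interval is small if it becomes so after an affine
change of parameter. By Cauchy's estimate, a small curve has length at most $2\eps$. We claim
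that, for $g$ small and $y\in\R^D$, the set $\{t\in[-1,1]:|T^pg(t)-y|\le\eps\}$ is covered, up to
finitely many points, by at most $336q^3$ intervals on each of which $T^pg$ is small.

Indeed, $h=T^pg$ is holomorphic on $|t|\le2$, with $|h-h(0)|\le L^p\eps$. Cut $[-1,1]$ into four
equal intervals and consider one of them, with centre $c$. The Taylor polynomial $Q$ of $h$ at
$c$, of degree $q$, satisfies
\[
|h-Q|\le L^p2^{-q}\eps\le\eps\qquad\text{for }|t-c|\le\tfrac12 .
\]
The parameters of interest in this interval thus satisfy $|Q(t)-y|^2\le4\eps^2$, a polynomial
inequality whose solution set has at most $3q$ components. Take a component of half-length
$\ell>0$ and a point $t_0$ in it. Markov's inequality for polynomials gives
$|(Q-y)^{(j)}(t_0)|\le2\eps(q^2/\ell)^j$ for all $j$. Summing the Taylor series, we get
$|h(t)-y|\le(2e+1)\eps\le7\eps$ for complex $t$ with $|t-t_0|\le\ell/q^2$. By the Schwarz lemma,
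$|h(t)-h(t_0)|\le\eps$ for $|t-t_0|\le\ell/(14q^2)$. Cutting the component into $28q^2$ equal
pieces makes $h$ small on each. This proves the claim, as $4\cdot3q\cdot28q^2=336q^3$.

Cover $M$ by finitely many analytic charts defined near closed cubes. Each coordinate line
$\Gamma$ splits into at most $C/\eps$ small curves. Given $1\le j\le n$, apply the claim
$\lfloor(j-1)/p\rfloor$ times, with $y$ equal to the centres $y_p,y_{2p},\dots$ of $B$. At most $p$
steps remain, after which each piece has length at most $2\eps L^p\le2a$. Therefore
\[
\int_{\Gamma^{-1}(B)}|(T^j\Gamma)'(t)|\,dt\le C\eps^{-1}(336q^3)^{j/p}.
\]
The norm $\|DT^j\|$ is at most a constant times the sum of the norms of the partial derivatives
in the chart. By Fubini's theorem, $\int_B\|DT^j\|\,d\!\vol$ obeys the same bound. Summing over
$0\le j\le n$ costs a factor at most $2p\le C/\eps$, and $p^{-1}\log(336q^3)\le C\psi(\eps)$.
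\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $\eps$ so that the exponent $C\psi(\eps)$ in Lemma~\ref{l:Y} is at most $\eta/3$. Take $P$
and $r$ from Lemma~\ref{l:lift} with $\gamma=\eta/3$. Let $h_2(t)=-t\log t-(1-t)\log(1-t)$, and
choose $0<\beta\le\min(r,1/12)$ such that
\begin{equation}\label{e:beta}
c_0\beta+h_2(6\beta)+6\beta P\log K\le\eta/3 .
\end{equation}
Put $\Delta=\beta^{12}$ and $u=\beta^{5/2}$. For $k\le\Delta N$, the net of Lemma~\ref{l:net} has
at most $e^{c_0\beta n}$ points.

Suppose that $I_{N,k}(z)\le\Delta$, and let $A$ be the truncation of $H(x)$ to its $k$ largest
singular values. Then $\|A\|_2\le N$ and $\|H(x)-A\|_2\le\Delta N$. By~\eqref{e:S} there is a net
point $v$ with
\[
\sum_j(w_jx_j-v_j)^2\le(u+\Delta)^2N\le4\beta^5N .
\]
Call $j$ \emph{exceptional} if $|x_j-v_j/w_j|>\beta$. At most $2\beta N$ indices have $w_j<\beta$.
Every other exceptional index contributes more than $\beta^4$ to the sum. So there are at most
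$6\beta n$ exceptional indices, and at most $e^{nh_2(6\beta)}$ possibilities for the set they form.

Fix $v$ and this set. Divide $\{0,\dots,n-1\}$ into blocks of length $P$, the last one possibly
shorter. On a full block with no exceptional index, the record is within $r$ of the known values
$v_j/w_j$. By Lemma~\ref{l:lift}, $e^{\eta P/3}$ tubes suffice for such a block. There are at most
$6\beta n+1$ other blocks, and $K^P$ tubes suffice for each. Altogether, $\{I_{N,k}\le\Delta\}$ is
covered by at most
\[
e^{c_0\beta n}\;e^{nh_2(6\beta)}\;e^{\eta n/3}\;K^{P(6\beta n+1)}\le K^Pe^{2\eta n/3}
\]
tubes of length $n$ and radius $\eps$. Lemma~\ref{l:Y} now gives~\eqref{e:int}, and~\eqref{e:vol}
follows by Chebyshev's inequality.

If a delay map is an embedding, then $|z-z'|\le C_1d_m(z,z')$ for fixed $m$ and $C_1$. Take
$r=\eps/(3C_1)$. Two orbits starting in the set $Y$ of Lemma~\ref{l:lift} then stay at distance
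less than $\eps$ up to time $P-m$, so $K^m$ tubes cover $Y$. We may thus take
$P=m+\lceil3m\eta^{-1}\log K\rceil$. The choice $\eps=\eta^{C_2/\eta}$ is admissible for a large
constant $C_2$, and it makes $P\log K$ polynomially bounded in $1/\eta$. Hence
$\beta=\eta^{C_3/\eta}$ satisfies all the requirements for a large constant $C_3$.
\end{proof}

For Theorem~\ref{t:obs} we use two standard finiteness properties. First, on a compact analytic
manifold any system of global analytic equations is equivalent to a finite
subsystem~\cite{Frisch}. Second, consider a family of subsets of a compact analytic manifold, or of
a closed disc or interval, defined by finitely many analytic equations which depend analytically
on a parameter ranging over a compact manifold. Each member is a finite union of analytic cells.
The number of its connected components is bounded uniformly in the parameter, and so is the
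$j$-dimensional measure of the members of dimension at most $j$~\cite{tame}.

\begin{proof}[Proof of Theorem~\ref{t:obs}]
An arc $\Gamma$ whose images $T^j\Gamma$ have length $O(1+j)$ has zero entropy. To see this, for
each $j<n$ mark points of $\Gamma$ that cut $T^j\Gamma$ into pieces shorter than $\eps$. This takes
$O(n^2/\eps)$ marks in all, and each subarc between consecutive marks lies in one tube.

(i) The level sets of $f$ have dimension at most one and uniformly bounded length. A fibre is a
finite union of points and simple arcs, and each image of such an arc is a simple arc in a level
set. The criterion above applies.

(ii) Let $X$ be the vector field of the flow; it has no zeros on $M$. There is an $m$ such that all
the sets $\{t\in[0,1]:f(\phi_tz)=f(\phi_tz')\}$ have fewer than $m$ components. By analyticity in
$t$, two signals that agree at $m$ points of $[0,1]$ therefore agree at all times. Put
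$\tau_0=1/m$. For $\tau\le\tau_0$, each fibre is defined by its first $m$ equations, and
$\phi_t\F(z)=\F(\phi_tz)$ for all real $t$. If a fibre $\F$ has dimension at most one, so do the
fibres $T^j\F$. Their lengths are then bounded, and $\F$ has zero entropy. Dimension three is
excluded because $f$ is not constant. It remains to treat a fibre $\F$ of dimension two.

We first show that $\F$ is invariant. Let $\Sigma\subset\F$ be a two-dimensional cell, and suppose
that $X$ is transverse to it somewhere. In a small flow box over $\Sigma$, both $f$ and its
derivative $Xf$ along the flow depend on the time coordinate only. Hence $df\wedge d(Xf)=0$ there,
and by analyticity on all of $M$. It follows that $Xf$ is constant on each component $Z$ of a
regular level set of $f$. If this constant were non-zero, the closed surface $Z$ would be
transverse to $X$. Since $X$ spans the kernel of the symplectic form restricted to $M$, that form
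would restrict to an area form on $Z$. This contradicts Stokes' theorem, because the symplectic
form is exact. Thus $Xf=0$ on all regular level sets, whose union is dense, and so $Xf\equiv0$.
But then $f$ is constant on the flow box, hence on $M$, which is false.

Consequently $X$ is tangent to $\Sigma$, and $\Sigma$ contains an arc of the orbit of some point
$z$. The function $f$ is constant on this arc, hence on the whole orbit. Therefore
$\phi_t\F=\F(\phi_tz)=\F$ for all $t$.

Cover $M$ by finitely many embedded flow boxes $\phi_{[0,a]}\Pi$, with $\Pi$ a closed analytic
disc transverse to $X$. By invariance, the part of $\F$ in such a box is
$\phi_{[0,a]}(\F\cap\Pi)$. So $\F\cap\Pi$ has dimension at most one, and is a finite union of
points and simple arcs of finite length. Let $\Gamma$ be one of these arcs. Write the image under
$D\phi_t$ of its unit tangent vector as $\xi=\alpha X+\xi_\perp$, with $\xi_\perp\cdot X=0$. Extend
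$X$ smoothly to a neighbourhood of $M$. Both $\xi$ and $X$ solve the variational equation, which
gives
\[
\dot\xi_\perp=DX\,\xi_\perp-\dot\alpha X,\qquad
\dot\alpha\,|X|^2=X\cdot DX\,\xi_\perp+\xi_\perp\cdot DX\,X .
\]
Both derivatives are $O(|\xi_\perp|)$, so $|\xi(t)|\le C(1+\int_0^t|\xi_\perp|)$. The surface swept
out by $\Gamma$ has area element $|X||\xi_\perp|$. It lies in $\F$, which has finite area, and it
is swept injectively during any time interval of length $a$. Hence
$\int_\Gamma\int_0^t|\xi_\perp|=O(1+t)$, and $\phi_t\Gamma$ has length $O(1+t)$.

Each slice $\phi_s(\F\cap\Pi)$ therefore has zero entropy. A time shift by less than
$\eps/\max|X|$ moves an orbit by less than $\eps$ at all times. Thus $\eps$-tubes covering
finitely many slices, once their radii are doubled, cover $\phi_{[0,a]}(\F\cap\Pi)$. Hence $\F$ has
zero entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:K}]
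Put $b_N(x)=N^{-1}\sup_{v\in V_{k+1}}v\cdot x$. This is a seminorm. By~\eqref{e:S}, $N^2b_N^2$ is
the sum of the $k+1$ largest squared singular values of $H(x)$, so
\begin{equation}\label{e:pyth}
b_N(x)^2+I_{N,k+1}(x)^2=\|x\|^2=\frac1N\sum_jw_jx_j^2 .
\end{equation}
For a bounded measurable $g$, let $x^g$ be its record. Birkhoff's theorem and a summation by parts
give $\|x^g\|^2\to\int g^2d\mu$ almost everywhere.

The Kolmogorov property provides $\sigma$-algebras $\mathcal A_i=T^i\mathcal A_0$, $i\in\mathbb Z$,
which increase with $i$, generate the whole $\sigma$-algebra, and have trivial intersection. Let
$g_i=\E[f|\mathcal A_i]-\E[f|\mathcal A_{i-1}]$. Then $|g_i|\le2$, and
$f_0=f-\int f\,d\mu$ equals $\sum_ig_i$ in $L^2(\mu)$. For fixed $i$, the functions $g_i\circ T^j$,
taken in order of decreasing $j$, are martingale differences. Azuma's inequality gives
\[
\mu\{|v\cdot x^{g_i}|\ge uN\}\le2e^{-u^2N/8}\qquad\text{whenever }|v|\le\sqrt N .
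\]
For fixed $u$, the net in $V_{k+1}$ given by Lemma~\ref{l:net} has $e^{o(N)}$ points. Replacing $v$
by the nearest net point changes $v\cdot x^{g_i}$ by at most $2u\sqrt{Nn}\le3uN$. By
Borel--Cantelli, $\limsup b_N(x^{g_i})\le4u$ almost everywhere. So $b_N(x^{g_i})\to0$.

Approximate $f_0$ in $L^2$ by finite sums of the $g_i$, and use $b_N\le\|\cdot\|$ on the remainder.
This gives $b_N(x^{f_0})\to0$. By~\eqref{e:pyth}, $I_{N,k+1}(x^{f_0})$ and $\|x^{f_0}\|$ both tend
to the standard deviation of $f$. Since constant records have rank at most one,
$I_{N,k}(x^f)$ lies between these two quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
(i) Let $Q$ be the least odd integer with $Q^d\ge n$, and let
$\omega_0=2\pi(Q^{-1},\dots,Q^{-d})$. For $|\mm|\le(Q-1)/2$, the numbers $\mm\cdot\omega_0$ run
exactly once through the multiples of $2\pi/Q^d$ modulo $2\pi$. Pad $x$ with zeros to length
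$Q^d$. At $\omega=\omega_0$, the system
\[
\sum_{|\mm|\le(Q-1)/2}G_\mm e^{ij\mm\cdot\omega}=x_j,\qquad0\le j<Q^d,
\]
is a discrete Fourier transform, and its solution has $\sum|G_\mm|\le\sqrt n$ by Parseval and
Cauchy--Schwarz. For a Diophantine $\omega$ close enough to $\omega_0$, the solution is still
unique and has $\sum|G_\mm|\le2\sqrt n$. Uniqueness makes $G$ real. Since $Q<n^{1/d}+2$, we have
$|G|_\rho\le2\sqrt n\,e^{\rho(n^{1/d}+1)/2}$. Divide $G$ by $|G|_\rho$ and use homogeneity.

(ii) A $C^2$ surface diffeomorphism is $C^1$-conjugate to its linear part near a
saddle~\cite{Hartman}. In these coordinates take a rectangle centred at the saddle, with a small
stable side $b$ and unstable side $be^{-\lambda_0n}$. For $n$ steps its points stay where $f$ is
within $\Delta$ of its value at the saddle, so they have $J_n\le\Delta$. They also have
$\Lambda_n\ge C^{-1}e^{\lambda_0n}$.

(iii) Let $\hat a(t)=\sum_ja_je^{ijt}$, so that $\hat a(0)=1$ and $|\hat a(t)|\le e^{n|t|}$ for
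complex $t$. The mean square of $W_n$ is
\begin{equation}\label{e:W}
\sum_{\mm\ne0}e^{-4\rho|\mm|}\,|\hat a(\mm\cdot\omega)|^2\,|1-e^{in\mm\cdot\omega}|^2 .
\end{equation}
Put $R=\lceil(n\log n)^{1/(d+1)}\rceil$ and $b=2\pi R^{-d}$. Cartan's
estimate~\cite[Ch.~I, Thm.~11]{Levin} states that, for an entire $g$ with $g(0)=1$ and
$0<\sigma\le1$,
\[
\log|g(t)|\ge-\Big(2+\log\frac{3e}{2\sigma}\Big)\log\max_{|t'|=2eb}|g(t')|
\]
for $|t|\le b$ outside discs whose radii sum to at most $4\sigma b$. Apply it to $\hat a$ with
$\sigma=n^{-2}$. Moreover, the set where $|1-e^{int}|<bn^{-2}$ has measure at most $\pi bn^{-2}$ in
$[-\pi,\pi]$. So, outside a set $E_n\subset[-b,b]$ of measure at most $12bn^{-2}$,
\[
|\hat a(t)|\,|1-e^{int}|\ge bn^{-2}e^{-Cnb\log n}\ge e^{-C'R},\qquad t\in[-b,b].
\]
For uniformly random $\omega$ and $\mm\neq0$, the angle $\mm\cdot\omega$ is uniform modulo $2\pi$.
The probability that it falls in $E_n$ for some $0<|\mm|\le R$ is therefore $O(n^{-2})$. By
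Borel--Cantelli, for almost every $\omega$ this happens for finitely many $n$ only. By the
pigeonhole principle, some $0<|\mm|\le R$ has $\mm\cdot\omega\in[-b,b]$ modulo $2\pi$. For large
$n$, its term in~\eqref{e:W} is at least $e^{-CR}$.
\end{proof}

We close with two comments.

The first concerns the alternative between order and chaos. The theorems separate quasi-periodic
orbits from almost all orbits with a positive LCN, and for an embedding observable they also
grade the transition. Indeed, by~\eqref{e:vol}, almost every orbit with $I_{N,k}\le\eta^{C/\eta}$
for infinitely many $N$, where $k=o(N)$, has LCN at most $2\eta$. Orbits that have zero LCN
without being quasi-periodic are not classified, so a large value of the indicator does not by
itself prove exponential instability. The thresholds produced by the proof are far too
pessimistic for direct use. We report no computations, and we make no claim about how $I_{N,k}$
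compares with $R_F$ at the particular short times examined in~\cite{CD}.

The second comment concerns other fast indicators. Variational methods such as FLI, SALI and
GALI~\cite{FLG,SkM} need perturbation vectors. Among the methods that use one orbit only,
weighted Birkhoff averages converge faster than any power on smooth Diophantine tori~\cite{DY},
and at stretched exponential rates on analytic ones. Tong and Li~\cite{TL} prove such rates
together with lower bounds. Theorem~\ref{t:opt}(iii) is a bound of the latter kind, included for
the comparison with~\eqref{e:reg}. That comparison is per sample, and does not concern averages
in continuous time~\cite{DM}. Ruth and Bindel~\cite{RB} adapt the weights to the orbit through a
Hankel least-squares problem. They prove convergence at least as fast as that of the weighted
average, and describe the converse for chaotic orbits as open. Theorem~\ref{t:main} is such a
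converse, for our statistic of the Hankel matrix rather than for their residual. The
justification of the 0--1 test~\cite{GM} is asymptotic and rests on positivity of the power
spectrum, and the recent arclength diagnostic~\cite{JG} also relies on correlation arguments in
the chaotic regime.

The singular spectrum of the trajectory matrix goes back to Broomhead and King~\cite{BK}. Hankel
ranks were proposed as a numerical sign of chaos by Ragulskis and Navickas~\cite{RN}, and long
delays are known to isolate the discrete spectrum~\cite{DG}; the elementary
Theorem~\ref{t:reg} belongs to this line of thought. Burguet~\cite{Burguet} used Yomdin's theory to
pass from positive exponents at Lebesgue-typical points to entropy, and Forn\ae ss and
Peters~\cite{FP} recovered entropy from one non-generic observable for complex polynomials. What
is new here is the counting of almost low-rank records, its consequences in
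Theorems~\ref{t:main} and~\ref{t:K}, and the removal of genericity in Theorem~\ref{t:obs}. To our
knowledge, they give the first perturbation-free indicator whose finite-time reliability is proved
in a mixed phase space such as that of H\'enon and Heiles.

\end{document}
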